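\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathbf K}
\newcommand{\GW}{\mathbf{GW}}
\newcommand{\KO}{\mathbf{KO}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\form}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\title[Cross-stage morphisms in the special linear tower]
{A short calculation of the cross-stage morphisms in the special linear tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

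\begin{abstract}
We give a shorter proof of the theorems of Liu and Yang on the cross-stage
morphisms of the special linear tower in $\A^1$-homotopy theory. The linear
homotopy $\lambda v+sw$ attached to a two-frame $(v,w)$ computes the stabilized
Stiefel boundary in all degrees at once. Two Adem relations show that the
contracted second morphism vanishes, replacing an argument by henselian
rigidity and class field theory. We also recover the comparison with the Suslin
matrices and the applications to vector bundles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Outside the stable range, the $\A^1$-homotopy sheaves of $SL_n$ are assembled
from those of the punctured affine spaces $X_m=\A^m\setminus0$. Consecutive
stages are linked by the cross-stage morphisms
\[
 d_{n,j}:\pi^{\A^1}_{n+j}(X_{n+1})\longrightarrow
 \pi^{\A^1}_{n+j-1}(SL_n)\longrightarrow\pi^{\A^1}_{n+j-1}(X_n).
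\]
Asok--Fasel \cite[Lemma~3.5]{AF14} found that $d_{n,0}$ is the Hopf element
$\eta$ for even $n$ and zero for odd $n$. Liu--Yang \cite{LY} determined
$d_{n,1}$ and $d_{n,2}$. The purpose of this paper is to prove their main
results by more elementary means.

\subsection*{Main results}

The following four statements are Theorems A--D of \cite{LY}. The base field $k$
has characteristic zero. Orientations are fixed in Section~2 and compared with
those of \cite{LY} in Remark~\ref{rem:orientation}. Let $u_m$ be the class on
$X_m$ adjoint to the unit $\one\to\KO$, and let
$\delta_m:\pi_i^{\A^1}(X_m)\to\GW^m_{i+1}$ be the induced morphism.

\medskip\noindent\textbf{Theorem A.}
Let $n\geq4$. If $n$ is odd, then $d_{n,1}=0$. If $n$ is even, then
$\delta_nd_{n,1}=\eta\,\delta_{n+1}$, and $d_{n,1}$ vanishes on
$\ker\delta_{n+1}=\K^M_{n+3}/24$. The Suslin matrix $\Psi_m$ of \cite{AF17}
represents $\sigma_mu_m$ for a unique $\sigma_m\in GW(k)$, namely
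\[
 \sigma_m=1,\ -\form{-1},\ \form{-1},\ -1
 \qquad\text{for}\qquad m\equiv1,\ 2,\ 3,\ 0\pmod4 .
\]

See Proposition~\ref{prop:odd}, Corollary~\ref{cor:wood} and
Theorem~\ref{thm:suslin}. The next statement concerns one degree higher.

\medskip\noindent\textbf{Theorem B.}
Let $n\geq5$. Stabilization identifies $d_{n,2}$ with multiplication by $\eta$
for even $n$ and with zero for odd $n$. The contractions $(d_{n,2})_{-r}$ vanish
for $r=n+2,n+3,n+4$. In particular, the cyclotomic boundary
$\boldsymbol\mu_{24}\to\K^M_2/2$ induced at $r=n+2$ is zero.

\medskip
This is Theorem~\ref{thm:second}. The remaining two statements are geometric.
Write $Q_{2n-1}$ for the quadric $\sum_{i=1}^nx_iy_i=1$.

\medskip\noindent\textbf{Theorem C.}
For $r\geq3$, complex realization is an isomorphism
\[
 \pi^{\A^1}_{r,r+2}(SL_r)(\C)\xrightarrow{\ \sim\ }\pi_{2r+2}(SU(r))\cong
 \begin{cases}\Z/2\oplus\Z/(r+1)!,&r\text{ even},\\
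 \Z/\bigl((r+1)!/2\bigr),&r\text{ odd}.\end{cases}
\]
Hence it classifies oriented bundles of rank $n-2$ on the complex quadric
$Q_{2n-1}$ for $n\geq5$.

\medskip\noindent\textbf{Theorem D.}
Let $X=\operatorname{Spec}R$ be the total space of a vector bundle of rank
$t\geq2$ over a smooth affine $k$-scheme $S$ of pure dimension $s$, with
$d=s+t\geq4$. A bundle of rank $d-2$ on $X$ has a trivial line summand exactly
when its Euler class is zero. A projective $R$-module $M$ of rank $\rho\geq4$
with $\rho+d-2$ generators has $\rho+d-3$ generators exactly when the kernel of
some surjection $R^{\rho+d-2}\to M$ has zero Euler class. For $t\geq3$ these
conditions always hold.

\subsection*{The Stiefel boundary}

In \cite{LY}, the morphisms $d_{n,j}$ are reached through Euler classes. The
bottom computation of \cite{AF14} is transported to higher degrees, once by a
$KO$-Thom transgression and once by Morel's suspension theorem. We compute the
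stabilized boundary directly. If $v$ and $w$ are independent, then
$\lambda v+sw$ vanishes only at $\lambda=s=0$. This reduces the boundary to the
action of scalars $t$ on $X_{n+1}$, which has degree $\form{t}^{n+1}$, and the
relation $\form t=1+\eta[t]$ finishes the calculation. The resulting formula
holds for all $n\geq2$ and all $j\geq0$.

Using a frame to produce such a linear map is classical. It underlies James's
intrinsic join and his study of suspended boundary maps \cite{James}; a motivic
intrinsic join is constructed by Gant \cite{Gant}.

\subsection*{The contracted morphism}

The deepest step of \cite{LY} is the vanishing of the cyclotomic boundary. It is
reduced there to two classes over $\mathbb Q(i)$ and $\mathbb Q(\zeta_8)$. These
are killed at odd places by $2$-complete henselian rigidity and the second stable
stem of finite fields, and then globally by Brauer--Hasse--Noether reciprocity.

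We work over an arbitrary field of characteristic zero and do not use the
structure of the source of the morphism. A relation $\eta x=\nu^2a$ yields a
four-cell spectrum on which $\Sq^4\Sq^4$ is multiplication by $a$, and the Adem
relations force this operation to vanish. The method is the one by which Adem
showed that compositions of Hopf maps are essential \cite{Adem}.

\subsection*{Scope and organization}

No result of \cite{LY} is used. We share with that paper the background
calculations of \cite{ABH,RSO} and the push-forward formulas for Suslin matrices
in \cite{AF17}. The idea of finding $\sigma_m$ from its rank and Witt class is
taken from \cite{LY}. The further secondary obstruction theory in
\cite[\S5]{LY} is not needed for Theorems A--D and is not treated here.

Section~2 states the inputs. Section~3 computes the Stiefel boundary and proves
Theorem~A. Section~4 proves Theorem~B, and Section~5 proves Theorems C and~D.

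\section{Preliminaries}

\subsection{Spheres and the Hopf element}

We work in the $\infty$-categories of motivic spaces and spectra over $k$. We
usually suppress $\Sigma^\infty$, and $[1]$ denotes simplicial suspension. For a
pointed space, $\pi_{i,j}^{\A^1}=(\pi_i^{\A^1})_{-j}$ is the sheaf of maps from
$S^i\wedge\Gm^{\wedge j}$. The homotopy sheaves of the sphere spectrum $\one$ are
written $\pi^s_{p,q}$, with $S^{p,q}=S^{p-q}\wedge\Gm^{\wedge q}$. Thus
$(\pi^s_{p,q})_{-1}=\pi^s_{p+1,q+1}$. A morphism between these sheaves is zero
if it is zero on fields \cite{Morel}.

Point $X_m$ at the first basis vector. Put $T^m=\A^m/X_m=T\wedge\dots\wedge T$,
with the factors in the order of the coordinates. Since $\A^m$ is contractible,
there is a cofiber sequence of spectra
\begin{equation}\label{eq:b}
 T^m[-1]\xrightarrow{\ b_m\ }X_{m+}\longrightarrow\one .
\end{equation}
The base point splits it. So $b_m$ is split injective and identifies
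$\Sigma^\infty X_m$ with $T^m[-1]$. We write
$s_m:X_m\to\Omega^\infty T^m[-1]$ for the resulting stabilization map.

Scalar multiplication $(\Gm)_+\wedge T\to T$ is stably $\form t\wedge T$ for a
class $\form t:(\Gm)_+\to\one$. Scalars therefore act on $T^m$ by $\form t^m$.
Morel's relations \cite{Morel} include $\form t=1+\eta[t]$ and read as follows:
\begin{equation}\label{eq:morel}
 \form t\circ b_1=\eta:T[-1]\to\one,\qquad \form t^2=1,\qquad
 \form{-1}\eta=-\eta .
\end{equation}
The transposition of $T\wedge T$ is $\form{-1}$.

\subsection{Stabilization and the low stems}

The Hopf element $\nu\in\pi^s_{3,2}$ satisfies $\eta\nu=0$ \cite{DI}. We use two
known calculations.

\begin{theorem}[{\cite[Theorems~6.3.3 and~7.2.1]{ABH}}]\label{thm:ABH}
For $m\geq3$ and $i\leq2m-4$, the map $s_m$ induces isomorphisms
$\pi^{\A^1}_{i,j}(X_m)\cong\pi^s_{i+j-2m+1,\,j-m}$. For $m\geq4$, the kernel of
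$\delta_m$ on $\pi_m^{\A^1}(X_m)$ is $\K^M_{m+2}/24$, generated by $\nu$.
\end{theorem}

\begin{theorem}[{\cite[Theorems~1.1 and~1.2 and the remarks following them]{RSO}}]
\label{thm:RSO}
Let $F$ be a field of characteristic zero. The map $a\mapsto\nu^2a$ on
$K_2^{MW}(F)=\pi^s_{-2,-2}(F)$ induces an isomorphism
$K_2^M(F)/2\cong\pi^s_{4,2}(F)$. The sheaf $\pi^s_{3,1}$ is an extension of
$\boldsymbol\mu_{24}$ by $\K_3^M/2$. The groups $\pi^s_{1,0}(\C)$ and
$\pi^s_{2,1}(\C)$ have order two.
\end{theorem}

\subsection{Hermitian $K$-theory and Suslin matrices}\label{sec:GW}

The spectrum $T^m\wedge\KO$ represents $GW^m_*$. The Bott identifications are
given by the Koszul forms $\kappa(x)$ of the coordinates. Define
\[
 u_m:X_m\xrightarrow{\ s_m\ }\Omega^\infty T^m[-1]
 \longrightarrow\Omega^\infty(T^m[-1]\wedge\KO).
\]
This is the reduced class in $GW^m_1(X_m)$ whose localization boundary is
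$\kappa(x_1)\cdots\kappa(x_m)$. The Hopf element acts as the Wood morphism
$\eta:GW^j_i\to GW^{j-1}_{i-1}$ \cite[\S4.1]{AF17}. Both $\eta$ and the Koszul
forms multiply on the left. Graded commutativity \cite[\S2.1]{AF17} gives
$\eta\kappa=\form{-1}\kappa\eta=-\kappa\eta$.

We pull classes back along the equivalence $Q_{2m-1}\to X_m$, $(x,y)\mapsto x$,
and take them modulo constants. By \eqref{eq:b}, the groups $\widetilde{GW}^m_1$,
$\widetilde{GW}^{m-1}_0$ and $\widetilde K_1$ of $Q_{2m-1}$ are free of rank one
over $GW(k)$, $W(k)$ and $\Z$. Their generators are $u_m$, $\eta u_m$ and
$f(u_m)$, where $f$ is the forgetful map. The divisor $x_1=0$ is
$\A^1\times Q_{2m-3}$. Let $I$ be push-forward along it, that is, multiplication
by $\kappa(x_1)$. Then
\begin{equation}\label{eq:I}
 Iu_{m-1}=u_m,\qquad \eta I=-I\eta,\qquad fI=If .
\end{equation}
The first identity holds because both sides have the same boundary.

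Suslin's matrices are defined by $\alpha_1=x_1$ and
\[
 \alpha_m(x,y)=\begin{pmatrix}x_1&A\\-B&y_1\end{pmatrix},\qquad
 A=\alpha_{m-1}(x',y'),\quad B=\alpha_{m-1}(y',x')^t,
\]
where a prime omits the first coordinate. On $Q_{2m-1}$ one has
$AB=BA=1-x_1y_1$. The matrix $\Psi_m$ of \cite[Definition~3.3.2]{AF17} is
$\alpha_m$ for odd $m$ and $\alpha_m^t$ for even $m$, multiplied by constant
matrices. It defines a class in $\widetilde{GW}^m_1(Q_{2m-1})$, and the rank-one
model is normalized by $\Psi_1=u_1$. We need three formulas of Asok--Fasel
\cite[Lemmas~3.4.2, 3.5.2 and~3.5.3]{AF17}, which we quote with the sign
conventions under which they are applied in \cite[\S4]{LY}:
\begin{equation}\label{eq:AF}
 [\alpha_m^t]=(-1)^{m+1}[\alpha_m],\qquad
 \eta\Psi_m=\begin{cases}-I(\eta\Psi_{m-1}),&m\text{ even},\\
 -I^2(\eta\Psi_{m-2}),&m\geq3\text{ odd}.\end{cases}
\end{equation}

\subsection{Steenrod operations}\label{sec:steenrod}

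Let $H^{*,*}$ be motivic cohomology modulo $2$ over a field $F$ of characteristic
zero, and put $M^{p,q}=H^{p,q}(\operatorname{Spec}F)$. This group vanishes if
$p>q$, if $q<0$, and if $q=0\neq p$. Moreover $M^{0,0}=\Z/2$,
$M^{0,1}=\Z/2\cdot\tau$ and $M^{2,2}=K_2^M(F)/2$. The operations $\Sq^{2i}$ and
$\Sq^{2i+1}$ have bidegrees $(2i,i)$ and $(2i+1,i)$. We use the Adem relations
\begin{equation}\label{eq:adem}
 \Sq^4\Sq^4=\Sq^6\Sq^2+\tau\Sq^7\Sq^1,\qquad
 \Sq^6=\Sq^2\Sq^4+\tau\Sq^5\Sq^1
\end{equation}
(\cite[Theorem~10.2]{Voe}, \cite[Theorem~5.1]{HKO}) and the instability relation
$\Sq^2\tau=0$ \cite[Lemma~9.9]{Voe}.

On the cone $C\nu$, the operation $\Sq^4$ takes the bottom class to the top
class. Indeed, on the cone of $\nu:S^{7,4}\to S^{4,2}$ it squares the bottom
class \cite[Lemma~9.8]{Voe}. The coefficient of that square lies in
$M^{0,0}=\Z/2$, so it does not depend on $F$. It is nonzero because the complex
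realization of this cone is $\mathbb{HP}^2$.

\section{The first cross-stage morphism}

We first compute the stabilized Stiefel boundary, and then map to $\KO$.

\subsection{The Stiefel fiber sequence}

Fix $n\geq2$, put $X=X_{n+1}$, and number the basis of $\A^{n+1}$ as
$e_0,\dots,e_n$. Let $W$ be the variety of linearly independent pairs $(v,w)$ in
$\A^{n+1}$, pointed at $(e_0,e_1)$. Taking two columns gives an
$\A^1$-equivalence $SL_{n+1}/SL_{n-1}\to W$. Hence there is a fiber sequence
\cite{AHW}
\begin{equation}\label{eq:stiefel}
 \Omega X\xrightarrow{\ \partial_n\ }X_n\longrightarrow W
 \xrightarrow{\ p\ }X,\qquad p(v,w)=v,
\end{equation}
in which $X_n$ is included by $w\mapsto(e_0,(0,w))$. Comparison with
$SL_n\to SL_{n+1}\to X$ shows that $\partial_n$ induces the morphisms $d_{n,j}$.

The odd stages are settled by the usual symplectic section; compare
\cite[Lemma~18]{AOSS}.

\begin{proposition}\label{prop:odd}
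If $n$ is odd, then $d_{n,j}=0$ for all $j$.
\end{proposition}

\begin{proof}
Choose an invertible alternating matrix $J$ with $Je_0=e_1$. On $Q_{2n+1}$ we
have $y\cdot x=1$, $y\cdot Jy=0$ and $Jy\neq0$. So $(x,y)\mapsto(x,Jy)$ is a
pointed lift to $W$ of the equivalence $Q_{2n+1}\to X$. Thus $p$ is surjective on
homotopy sheaves.
\end{proof}

\subsection{The stabilized boundary}

Put $\vartheta_n=\eta$ for even $n$ and $\vartheta_n=0$ for odd $n$.

\begin{theorem}\label{thm:boundary}
For every $n\geq2$, and up to a sign independent of $n$,
\[
 s_n\circ\partial_n\simeq
 \Omega^\infty(\vartheta_n\wedge T^n[-1])\circ\Omega s_{n+1}.
\]
\end{theorem}

Reversing the loop coordinate negates every connecting homomorphism. We orient it
once and for all so that the sign is $+$.

\begin{proof}
Let $q:X_+\to C$ be the cofiber of $p_+:W_+\to X_+$. We form $C$ with $\A^1$ as
the interval: attach $\A^1\times W$ to $X$ along $0\times W$ by $p$, and collapse
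$1\times W$. The cofiber of $X_{n+}\to\{e_0\}_+$ is $T^n$, identified with
$\A^n/X_n$ by $(s,w)\mapsto sw$. It maps to $C$ by a map $\iota:T^n\to C$.

\smallskip\noindent\emph{Step 1: a retraction of $\iota$.}
Define $h:T\wedge C\to T^{n+1}$ by
\[
 h(\lambda,v)=\lambda v\ \text{ on }X,\qquad
 h(\lambda,s,v,w)=\lambda v+sw\ \text{ on }\A^1\times W .
\]
The formulas agree at $s=0$. The value is a nonzero vector if $\lambda$ is
invertible or if $s=1$, so $h$ is well defined. Stably $h=T\wedge r$ for a map
$r:C\to T^n$. On the fiber over $e_0$ the formula reads
$(\lambda,s,w)\mapsto(\lambda,sw)$. Therefore $r\iota=\mathrm{id}$.

The natural map $Y\to\Omega^\infty\Sigma^\infty Y$ sends \eqref{eq:stiefel} to
$\Omega^\infty$ of the fiber sequence of spectra
\[
 T^{n+1}[-2]\xrightarrow{\ \pm qb_{n+1}\ }C[-1]\longrightarrow
 \Sigma^\infty W\longrightarrow\Sigma^\infty X=T^{n+1}[-1].
\]
By naturality, the map on fibers is $\Omega^\infty(\iota[-1])\circ s_n$. Compose
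the square of connecting maps with $r$. This gives
\begin{equation}\label{eq:theta}
 s_n\partial_n\simeq\pm\,\Omega^\infty(\theta[-1])\circ\Omega s_{n+1},
 \qquad \theta=rq\,b_{n+1}:T^{n+1}[-1]\to T^n .
\end{equation}

\noindent\emph{Step 2: the map $\theta$.}
Write $b=b_{n+1}$ and omit shifts of maps. We have
$T\wedge\theta=c\circ(T\wedge b)$, where $c:T\wedge X_+\to T^{n+1}$ is
$(\lambda,v)\mapsto\lambda v$. Let $\mu:(\Gm)_+\wedge X_+\to X_+$ be the scalar
action. Scalar multiplication defines maps of pairs
\[
 (\A^1\times X,\ \Gm\times X)\longrightarrow(\A^{n+1},X)
 \longleftarrow(\Gm\times\A^{n+1},\ \Gm\times X).
\]
Their compatibility with boundary maps says that
\[
 b\circ c=\mu\circ(b_1\wedge X_+),\qquad
 \mu\circ\bigl((\Gm)_+\wedge b\bigr)=b\circ(\form t^{n+1}\wedge T^{n+1}).
\]
Consequently
\[
 b\circ(T\wedge\theta)=\pm\,\mu\circ(b_1\wedge b)
 =\pm\,b\circ\bigl((\form t^{n+1}b_1)\wedge T^{n+1}\bigr).
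\]
For even $n$ we have $\form t^{n+1}b_1=\eta$ by \eqref{eq:morel}. For odd $n$,
the class $\form t^{n+1}=1$ is the second map of \eqref{eq:b} for $m=1$, so
$\form t^{n+1}b_1=0$. Since $b$ is split injective, it follows that
$T\wedge\theta=\pm\,\vartheta_n\wedge T^{n+1}$.

Transposing the first two factors $T$ multiplies $\eta$ by $\form{-1}$, hence by
$-1$. Cancelling the first factor then gives $\theta=\pm\,\vartheta_n\wedge T^n$.
The signs above come from rotating a triangle, interchanging two shifts, and this
one transposition. None depends on $n$, so \eqref{eq:theta} proves the theorem.
\end{proof}

\begin{remark}\label{rem:orientation}
Other sphere coordinates change the $s_m$ by units of $GW(k)$. They replace
$\eta$ by $c_n\eta$, for one unit $c_n$ valid in every degree. The Euler/Gysin
orientation of \cite{LY} is characterized by $d_{n,0}=\eta$ for even $n$. This
forces $c_n\eta=\eta$, so the theorem holds for any such orientation. Our
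coordinates are one of them. They also give
$u_m=[x_1]\,\kappa(x_2)\cdots\kappa(x_m)$, the ordered Koszul orientation used in
\cite{LY} for the Suslin matrices.
\end{remark}

\subsection{The Wood diagram}

\begin{corollary}\label{cor:wood}
For all $n\geq2$ and $j\geq0$ one has
$\delta_nd_{n,j}=\vartheta_n\delta_{n+1}$. For $n\geq4$, the morphism $d_{n,1}$
vanishes on $\K^M_{n+3}/24$.
\end{corollary}

\begin{proof}
The unit $\one\to\KO$ commutes with $\eta$, so the equality follows from
Theorem~\ref{thm:boundary}. By Theorem~\ref{thm:ABH}, the subsheaf
$\K^M_{n+3}/24$ is generated by $\nu$, and $s_n$ is injective on $\pi_n^{\A^1}$.
The second assertion therefore follows from $\eta\nu=0$.
\end{proof}

\subsection{Comparison with the Suslin matrices}

\begin{theorem}\label{thm:suslin}
One has $\Psi_m=\sigma_mu_m$ with $\sigma_m$ as in Theorem~A. For even $n$, the
Wood diagram formed with $\Psi_n$ and $\Psi_{n+1}$ commutes with $-\eta$ in place
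of $\eta$.
\end{theorem}

\begin{proof}
Since $u_m$ is a free generator, $\Psi_m=\sigma_mu_m$ for a unique
$\sigma_m\in GW(k)$. An element of $GW(k)$ is determined by its rank and its Witt
class $\bar\sigma_m$.

By \eqref{eq:I} we have $\eta u_m=-I(\eta u_{m-1})$. Comparison with
\eqref{eq:AF} gives $\bar\sigma_m=\bar\sigma_{m-1}$ for even $m$, and
$\bar\sigma_m=-\bar\sigma_{m-2}$ for odd $m\geq3$. Starting from $\sigma_1=1$,
the Witt classes are $1,1,-1,-1$, repeated periodically.

For the rank, let $R$ be the coordinate ring of $Q_{2m-1}$. The class
$I[\alpha_{m-1}]\in K_1(R)$ is that of the self-equivalence $A$ of the complex
$x_1:R^N\to R^N$, where $N=2^{m-2}$. This is the Whitehead torsion of its cone
\[
 R^N\xrightarrow{\ \binom{-A}{x_1}\ }R^{2N}\xrightarrow{\ (x_1\ \ A)\ }R^N .
\]
The row $(-B\ \ y_1)$ retracts the first arrow. So the torsion is the class of
the matrix with rows $(x_1\ \ A)$ and $(-B\ \ y_1)$, which is $\alpha_m$. Now
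\eqref{eq:I} and $f(u_1)=[x_1]$ give $f(u_m)=[\alpha_m]$ by induction. By
\eqref{eq:AF} we have $f(\Psi_m)=(-1)^{m+1}[\alpha_m]$, so $\sigma_m$ has rank
$(-1)^{m+1}$.

The four listed units have these ranks and Witt classes. Finally,
$\sigma_n=-\sigma_{n+1}$ for even $n$, which gives the last assertion.
\end{proof}

\section{The second cross-stage morphism}

After Theorem~\ref{thm:boundary}, Theorem~B amounts to one relation in the stable
stems.

\subsection{A four-cell spectrum}

\begin{proposition}\label{prop:eta}
Multiplication by $\eta$ is zero as a morphism $\pi^s_{3,1}\to\pi^s_{4,2}$.
\end{proposition}

\begin{proof}
Let $F/k$ be a field extension and let $x\in\pi^s_{3,1}(F)$. By
Theorem~\ref{thm:RSO} we may write $\eta x=\nu^2a$ with $a\in K_2^{MW}(F)$. It
suffices to show that the image $\bar a\in K^M_2(F)/2=M^{2,2}$ is zero.

The composite
\[
 S^{4,2}\xrightarrow{\ g=(x,\,-\nu a)\ }S^{1,1}\vee S^{3,2}
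 \xrightarrow{\ (\eta,\,\nu)\ }S^{0,0}
\]
vanishes. Extend $(\eta,\nu)$ over the cone of $g$, and let $Z$ be the cone of
the extension. Its cells have bidegrees $(0,0)$, $(2,1)$, $(4,2)$ and $(6,2)$.
There are maps
\[
 C\nu\xrightarrow{\ i\ }Z\xrightarrow{\ \pi\ }\Sigma^{4,2}C\nu .
\]
The map $i$ includes the cells $(0,0)$ and $(4,2)$. The map $\pi$ collapses the
first two cells, which leaves $\Sigma^{4,2}C(\nu a)$. It is then the identity on
the cell $(4,2)$ and $\pm a:S^{6,2}\to S^{8,4}$ on the top cell.

Let $z\in H^{6,2}(Z)$ be pulled back from the top cell. The four cells contribute
$M^{p,q}$, $M^{p-2,q-1}$, $M^{p-4,q-2}$ and $M^{p-6,q-2}$ to $H^{p,q}(Z)$. The
vanishing recalled in Section~\ref{sec:steenrod} therefore gives
\begin{equation}\label{eq:groups}
 H^{1,0}(Z)=H^{3,1}(Z)=0,\qquad H^{6,3}(Z)=\{0,\tau z\},\qquad
 M^{2,2}\xrightarrow[\ \cong\ ]{\cdot z}H^{8,4}(Z).
\end{equation}
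It also shows that the bottom class extends to a class $u\in H^{0,0}(Z)$, and
that $i^*$ is injective on $H^{4,2}$.

Let $w\in H^{4,2}(Z)$ be the pullback under $\pi$ of the bottom class. Both
$i^*w$ and $i^*\Sq^4u$ are the top class of $C\nu$, so $\Sq^4u=w$. Next,
$\Sq^4w$ is the pullback under $\pi$ of the top class, which is $\bar az$. Thus
\[
 \Sq^4\Sq^4u=\bar a\,z .
\]

On the other hand, $\Sq^1u=0$ and $\Sq^1\Sq^2u=0$ by \eqref{eq:groups}. The Adem
relations \eqref{eq:adem} give
\[
 \Sq^4\Sq^4u=\Sq^6\Sq^2u=\Sq^2\bigl(\Sq^4\Sq^2u\bigr).
\]
The class $\Sq^4\Sq^2u$ lies in $H^{6,3}(Z)$, so it is $0$ or $\tau z$. Since $z$
comes from a sphere, $\Sq^2(\tau z)=\Sq^2(\tau)z=0$. Hence $\bar az=0$, and
$\bar a=0$ by \eqref{eq:groups}.
\end{proof}

\subsection{The contracted calculation}

\begin{theorem}\label{thm:second}
Let $n\geq5$. Stabilization identifies $d_{n,2}$ with
\[
 \vartheta_n:\pi^s_{1-n,\,-n-1}\longrightarrow\pi^s_{2-n,\,-n},
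\]
and $(d_{n,2})_{-r}=0$ for all $r\geq n+2$. In particular, the induced morphism
$\boldsymbol\mu_{24}\to\K_2^M/2$ is zero.
\end{theorem}

\begin{proof}
Since $n+1\leq2n-4$, Theorem~\ref{thm:ABH} applies to both source and target, and
Theorem~\ref{thm:boundary} identifies the morphism. Its $(n+2)$-fold contraction
is $\vartheta_n:\pi^s_{3,1}\to\pi^s_{4,2}$, which is zero by
Proposition~\ref{prop:eta}. Further contractions of a zero morphism are zero. The
cyclotomic boundary is by definition the morphism induced on the quotient
$\boldsymbol\mu_{24}$ of $\pi^s_{3,1}$.
\end{proof}

\section{Applications}

\subsection{Complex realization and split quadrics}

Passing from $SL_r$ to $SL_{r+2}$ in one step treats both parities together. It
also makes the classical two-frame boundary, which is an input in \cite{LY},
unnecessary. The five-lemma comparison for Stiefel varieties is the method of
Gant--Williams \cite{GW}.

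\begin{proof}[Proof of Theorem C]
Let $k=\C$ and put $G_i(Y)=\pi^{\A^1}_{i,r+2}(Y)(\C)$. Realization maps this
group to $\pi_{i+r+2}(Y(\C))$. The two fiber sequences below realize to fiber
bundles, so their long exact sequences map to the topological ones.

Take $W\simeq SL_{r+2}/SL_r$. Then \eqref{eq:stiefel} gives an exact sequence
\[
 G_{r+2}(X_{r+2})\to G_{r+1}(X_{r+1})\to G_{r+1}(W)\to
 G_{r+1}(X_{r+2})\to G_r(X_{r+1}).
\]
Since $r\geq3$, Theorem~\ref{thm:ABH} identifies the four outer groups with
$\pi^s_{1,0}(\C)$, $\pi^s_{2,1}(\C)$, $\pi^s_{0,0}(\C)$ and $\pi^s_{1,1}(\C)$. By
Theorem~\ref{thm:RSO} and Morel's theorem these are $\Z/2$, $\Z/2$, $\Z$ and
$\Z/2$. They contain $\eta_{\rm top}$, $\eta\eta_{\rm top}$, $1$ and $\eta$,
where $\eta_{\rm top}$ is the simplicial Hopf map. These elements realize to
generators of the corresponding classical stable stems, so realization is
bijective on all four groups. By the five lemma it is bijective on $G_{r+1}(W)$.

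Next consider
\[
 G_{r+1}(SL_{r+2})\to G_{r+1}(W)\to G_r(SL_r)\to G_r(SL_{r+2}).
\]
The last group is in the stable range \cite[Theorem~3.2]{AF14}, and equals
$(\K^Q_{r+1})_{-(r+2)}(\C)=0$. Its counterpart $\pi_{2r+2}(SU(r+2))$ vanishes by
Bott periodicity. By \cite[Theorem~5.5]{AF14}, the map
$\pi^{\A^1}_{N-1,N}(SL_N)(\C)\to\pi_{2N-1}(SU(N))$ is bijective for $N\geq3$;
we take $N=r+2$. So realization is bijective on the cokernel $G_r(SL_r)$. The
value of $\pi_{2r+2}(SU(r))$ is due to Kervaire \cite{Kervaire}.

Finally, $Q_{2n-1}\simeq S^{n-1}\wedge\Gm^{\wedge n}$ and $BSL_r$ is
$\A^1$-simply connected. Affine representability \cite{AHW} thus identifies the
oriented bundles of rank $r=n-2$ on $Q_{2n-1}$ with $G_r(SL_r)$, compatibly with
topological clutching.
\end{proof}

\subsection{Splitting and efficient generation}

\begin{proof}[Proof of Theorem D]
Over $S$, the scheme $X$ is a retract of some $\A^N_S$. Vector bundles on
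$\A^N_S$ are extended from $S$ \cite{Lindel}. So a bundle $E$ of rank $d-2$ on
$X$ is the pullback of its restriction $E_0$ to the zero section.

If $t\geq3$, the rank of $E_0$ exceeds $\dim S$, and $E_0$ has a trivial line
summand by Serre's theorem. If $t=2$, the rank equals $\dim S\geq2$. The Euler
class is then the only obstruction to such a summand (\cite[Theorem~8.14]{Morel},
\cite[\S6.1]{AF15}), and $e(E)=0$ implies $e(E_0)=0$. In either case the summand
pulls back to $E$. Conversely, a trivial line summand kills the Euler class.

The passage to generators is as in \cite[Proposition~21]{AOSS} and \cite{LY}. If
the kernel of $R^{\rho+d-2}\to M$ has a summand $R$, then $R^{\rho+d-2}/R$
surjects onto $M$. This module is stably free of rank $\rho+d-3>d$, hence free by
Bass cancellation. Conversely, appending $0$ to a list of $\rho+d-3$ generators
gives a kernel with a summand $R$. Now apply the splitting statement to the
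kernel.
\end{proof}

\end{document}
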